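\documentclass[preprint,11pt,a4paper]{elsarticle}

\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage{hyperref}
\biboptions{numbers,sort&compress}

\newcommand{\dist}{\operatorname{dist}}
\newcommand{\odiam}{\overrightarrow{\operatorname{diam}}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\begin{document}

\begin{frontmatter}

\title{A short proof of the asymptotically tight bound on oriented diameter}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $f(d)$ denote the largest oriented diameter of a connected bridgeless graph of diameter $d$. Chen, Lin, Wang and Zheng (2026) showed that $f(d)\le\lceil d^2/2\rceil+6d$, where the quadratic term is best possible. We give a short proof of this bound from first principles.

The central subgraph on which the bound rests is obtained from a single spanning tree, as the union of the fundamental cycles through one edge. Any two of these cycles cover at most $5d+1$ vertices. This count replaces the potential functions used earlier, and no distinction between even and odd $d$ is needed.
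\end{abstract}

\begin{keyword}
Oriented diameter\sep Strong orientation\sep Fundamental cycle
\end{keyword}

\end{frontmatter}

\section{Introduction}

Graphs in this note are finite and loopless, and may have parallel edges. We write $\dist_G(x,y)$ for the \emph{distance} between two vertices of a connected graph $G$; its largest value is the \emph{diameter} of $G$. We call $G$ \emph{bridgeless} if it stays connected after the removal of any one edge. An orientation is \emph{strong} if each vertex can reach each other vertex along a directed path, and its diameter is then the largest directed distance. Robbins~\cite{Robbins} showed that the connected graphs with a strong orientation are exactly the bridgeless ones. For such a graph $G$, the \emph{oriented diameter} $\odiam(G)$ is the least diameter of a strong orientation.

Let $f(d)$ be the maximum of $\odiam(G)$ over all connected bridgeless graphs of diameter $d$. Chv\'atal and Thomassen~\cite{CT} introduced this function and obtained
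\[
\lceil d^2/2\rceil+d\le f(d)\le 2d^2+2d;
\]
see~\cite{KLW} for a correction to the construction when $d$ is odd. The leading coefficient of the upper bound was lowered to $1.373$ by Babu, Benson, Rajendraprasad and Vaka~\cite{BBRV}, and to $1$ by Ai, Lei and Ren~\cite{ALR}. For small diameters it is known that $f(2)=6$~\cite{CT}, $f(3)=9$~\cite{KLW,WC} and $f(4)\le16$~\cite{FLLR}.

The correct coefficient $1/2$ was reached in October 2026. Ai, Feng, Lei and Ren~\cite{AFLR} proved $f(d)\le d^2/2+7d$, using a tree decomposition built from fundamental cycles and the Helly property of subtrees. Chen, Lin, Wang and Zheng~\cite{CLWZ} proved $f(d)\le\lceil d^2/2\rceil+6d$. The two groups then jointly obtained the bound $\lceil d^2/2\rceil+d+18$ for simple graphs~\cite{Joint}, by a considerably longer argument. We do not pursue that sharper linear term. Our purpose is a simpler proof of the main theorem of~\cite{CLWZ}.

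\begin{theorem}[\cite{CLWZ}]\label{thm:main}
If $G$ is a finite connected bridgeless graph of diameter $d\ge1$, then
\[
\odiam(G)\le\left\lceil\frac{d^2}{2}\right\rceil+6d.
\]
\end{theorem}

As in~\cite{AFLR,CLWZ,Joint}, the plan is to find a strongly oriented \emph{central subgraph} of diameter $O(d)$ within distance $\lfloor d/2\rfloor$ of every vertex, and then to extend its orientation. The idea of making this subgraph contain a whole edge cut between two far-apart vertices $p$ and $q$ is due to~\cite{CLWZ}. The closest earlier argument is that of~\cite[Section~2]{Joint}, where the subgraph is a union of directed cycles sharing one edge of the cut, as it is here. Combined with the radius theorem of~\cite{CT}, that section gives the shortest earlier route to the bound of Theorem~\ref{thm:main} known to us. Our proof removes three steps that occur in both~\cite{CLWZ} and~\cite{Joint}.

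\begin{enumerate}
\item Those papers define the cut by a parity-dependent threshold on $\dist_G(p,\cdot)-\dist_G(q,\cdot)$, and then prove that the relevant shortest paths stay on their own sides. We grow two trees from $p$ and $q$ simultaneously, breaking ties arbitrarily, and take their vertex sets as the sides. Tree paths then stay on their sides by definition, and the two sides play symmetric roles.
\item They orient edges away from $p$ and towards $q$, with an exceptional path directed backwards. We orient the trees with respect to the two ends of one cut edge, so no path needs separate treatment.
\item They estimate directed distances by a potential function, with corrections for the reversed edges. We only count the vertices of two cycles.
\end{enumerate}

The extension step is the classical radius theorem of~\cite{CT}. We include a short proof of it, so that the argument depends on no outside result.

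We need one more piece of terminology. For a nonempty set $S\subseteq V(G)$, put $\dist_G(x,S)=\min_{s\in S}\dist_G(x,s)$. Let each vertex outside $S$ choose one edge to a neighbour that is closer to $S$. The chosen edges form a spanning forest, which we call a \emph{breadth-first forest from $S$}. Each of its components contains exactly one vertex of $S$, and the forest path from a vertex $x$ to $S$ has length $\dist_G(x,S)$.

Section~\ref{sec:core} builds the central subgraph, Section~\ref{sec:distance} shows that it is close to every vertex, and Section~\ref{sec:proof} extends its orientation to the whole graph.

\section{A central subgraph from one spanning tree}\label{sec:core}

Let $G$ be as in Theorem~\ref{thm:main}, and let $p$ and $q$ be vertices at distance $d$. Fix a breadth-first forest $F$ from $\{p,q\}$. It consists of a tree $T_p$ containing $p$ and a tree $T_q$ containing $q$. Put $X=V(T_p)$ and $Y=V(T_q)$. By the definition of $F$,
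\begin{equation}\label{eq:nearest}
\begin{aligned}
\dist_{T_p}(x,p)&=\dist_G(x,p)\le\dist_G(x,q) &&\text{for } x\in X,\\
\dist_{T_q}(y,q)&=\dist_G(y,q)\le\dist_G(y,p) &&\text{for } y\in Y.
\end{aligned}
\end{equation}
The edges of $G$ between $X$ and $Y$ are the \emph{crossing edges}.

\begin{lemma}\label{lem:core}
Some subgraph $H$ of $G$ contains all crossing edges and has a strong orientation of diameter at most $5d$.
\end{lemma}

\begin{proof}
For a crossing edge $g$, let $P_g$ be the $p$--$q$ path in the spanning tree $F+g$. By~\eqref{eq:nearest} it has length at most $2d+1$, and so it has at most $2d$ internal vertices. A shortest path from $p$ to $q$ in $G$ passes at some point from a vertex $u\in X$ to a vertex $v\in Y$; let $e$ be the edge it uses there. By~\eqref{eq:nearest} again, $P_e$ has length $\dist_G(p,u)+1+\dist_G(v,q)=d$.

Direct $T_p$ away from $u$, direct $T_q$ towards $v$, direct $e$ from $v$ to $u$, and direct all other crossing edges from $X$ to $Y$. Let $g\ne e$ be a crossing edge, with ends $x\in X$ and $y\in Y$. Its fundamental cycle $C_g$ with respect to the tree $F+e$ is then a directed cycle:
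\[
u\xrightarrow{\ T_p\ }x\xrightarrow{\ g\ }y\xrightarrow{\ T_q\ }v\xrightarrow{\ e\ }u.
\]
Moreover $C_g\subseteq P_e\cup P_g$, because the $u$--$x$ path of $T_p$ lies in the union of its $p$--$u$ and $p$--$x$ paths, and likewise in $T_q$.

Let $H$ be the union of these cycles. There is at least one, since $e$ is not a bridge, so $H$ contains $e$ as well as all other crossing edges. Any two vertices of $H$ lie in $C_g\cup C_h$ for some $g$ and $h$, possibly equal. This digraph is strong, because both cycles pass through $u$. It is contained in $P_e\cup P_g\cup P_h$, and so it has at most
\[
(d+1)+2d+2d=5d+1
\]
vertices. Hence each of the two vertices reaches the other by a directed path of length at most $5d$.
\end{proof}

\section{Distance from a vertex to the central subgraph}\label{sec:distance}

Let $H$ be given by Lemma~\ref{lem:core}. The next estimate is that of~\cite[Lemma~3.1]{CLWZ}, in the symmetric form allowed by our choice of $X$ and $Y$.

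\begin{lemma}\label{lem:distance}
Each vertex $x$ of $G$ satisfies $\dist_G(x,V(H))\le\lfloor d/2\rfloor$.
\end{lemma}

\begin{proof}
By the symmetry of~\eqref{eq:nearest}, we may assume that $x\in X$. A shortest $x$--$q$ path contains a crossing edge. Let $w$ be the end of this edge in $X$, so that $w\in V(H)$. The triangle inequality and~\eqref{eq:nearest} give $d\le\dist_G(p,w)+\dist_G(w,q)\le2\dist_G(w,q)$. Therefore
\[
\dist_G(x,w)=\dist_G(x,q)-\dist_G(w,q)\le d-d/2=d/2,
\]
and the lemma follows because distances are integers.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}}\label{sec:proof}

The following is the radius theorem of Chv\'atal and Thomassen~\cite{CT}, stated for a subgraph in place of a single root; compare~\cite{DMR} and~\cite[Lemma~2.1]{AFLR}. We claim no novelty for it. The device of directing some branches of a tree outwards and the others inwards also appears in~\cite{AFLR,Joint}.

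\begin{theorem}[\cite{CT}]\label{thm:extension}
Let $G$ be a connected bridgeless graph and $r\ge0$ an integer. Suppose that a subgraph $H$ has a strong orientation of diameter at most $D$, and that every vertex of $G$ is within distance $r$ of $V(H)$. Then $\odiam(G)\le D+2r(r+1)$.
\end{theorem}

\begin{proof}
We use induction on $r$. If $r=0$, then $H$ is spanning, and the remaining edges may be directed arbitrarily.

Let $r\ge1$, put $S=V(H)$, and take a breadth-first forest $F_S$ from $S$. Call the components of $F_S-S$ \emph{branches}. Exactly one edge of $F_S$ leaves each branch; it ends in $S$, and we call it the \emph{stem} of the branch. Colour each branch red or blue so that the number of edges of $G$ with one red end and one blue end is as large as possible. The vertices now fall into three classes, which we order as
\[
\text{red},\qquad S,\qquad \text{blue}.
\]
A \emph{link} is an edge outside $F_S$ whose ends lie in different classes.

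Every branch $B$ contains an end of a link. Indeed, its stem is not a bridge, so at least one edge outside $F_S$ leaves $B$. If no such edge were a link, they would all lead to branches of the same colour as $B$. Recolouring $B$ would then increase the number of red--blue edges.

Direct the red branches and their stems away from $S$, the blue branches and their stems towards $S$, and each link from the earlier class to the later one. None of these edges belongs to $H$. The tail of a link is red or in $S$, and its head is blue or in $S$. Thus each link, together with the forest paths joining its ends to $S$, forms a directed walk from $S$ to $S$ of length at most $2r+1$. Let $H'$ be the union of the oriented graph $H$ and all these walks, and forget the directions of the edges outside $H'$.

In $H'$, every vertex reaches $S$, and is reached from $S$, in at most $2r$ steps. So $H'$ is strong and has diameter at most $D+4r$. Since every branch contains an end of a link, $H'$ contains every stem, and hence every vertex at distance $1$ from $S$. All vertices of $G$ are therefore within distance $r-1$ of $V(H')$, and the induction hypothesis gives
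\[
\odiam(G)\le D+4r+2(r-1)r=D+2r(r+1).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:core} and~\ref{lem:distance}, Theorem~\ref{thm:extension} applies with $D=5d$ and $r=\lfloor d/2\rfloor$. Hence
\[
\odiam(G)\le5d+2\cdot\frac d2\left(\frac d2+1\right)=\frac{d^2}{2}+6d\le\left\lceil\frac{d^2}{2}\right\rceil+6d.\qedhere
\]
\end{proof}

\end{document}
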